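\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{{\mathbb F}_q}
\def\cF{{\mathcal F}}
\def\CA{C^{\mathbb A}}
\def\LM{\mathrm{LM}}
\def\Dom{\mathrm{Dom}}
\def\GL{\mathrm{GL}}

\begin{document}
\title{Generalized Hamming weights of affine Grassmann codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many $\ell\times\ell'$ matrices over a finite field $\Fq$ can satisfy $r$ independent linear relations among their minors? We answer this question for all $\ell,\ell',r$ and $q$. Equivalently, we determine the generalized Hamming weights of affine Grassmann codes of every level, and of their duals. Each weight of an affine Grassmann code is obtained as the least value of an explicit finite family of polynomials in $q$. At full level this family is indexed by the filters of $r$ partitions in an $\ell\times\ell'$ rectangle. From this we derive closed formulas for the whole hierarchy when $\ell=2$ and for the first $\ell'+1$ weights in general. The latter include a formula conjectured by Datta and Ghorpade.
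\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be the finite field with $q$ elements and let $h\le\ell\le\ell'$ be positive integers. Put $m:=\ell+\ell'$ and $\delta:=\ell\ell'$, and let $X$ be an $\ell\times\ell'$ matrix of indeterminates. For $R\subseteq\{1,\dots,\ell\}$ and $C\subseteq\{1,\dots,\ell'\}$ with $|R|=|C|$, we write $[R|C]$ for the minor of $X$ with rows $R$ and columns $C$, where $[\emptyset|\emptyset]=1$.

Let $\Delta_h$ be the set of minors of size at most $h$ and let $\cF_h$ be its $\Fq$-linear span. Distinct minors have no monomial in common, so $\cF_h$ has dimension $k_h:=\sum_{i=0}^h\binom{\ell}{i}\binom{\ell'}{i}$. When $h=\ell$ we drop the subscript; thus $k=\binom m\ell$. For $W\subseteq\cF$, let $Z(W)$ be the set of matrices in $\Fq^{\ell\times\ell'}$ at which all elements of $W$ vanish. Our subject is the following.

\begin{question}\label{q:main}
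Let $1\le r\le k_h$. How large can $|Z(f_1,\dots,f_r)|$ be if $f_1,\dots,f_r\in\cF_h$ are linearly independent?
\end{question}

Evaluating $\cF_h$ at all matrices gives the affine Grassmann code of level $h$. These codes were introduced by Beelen, Ghorpade and H{\o}holdt \cite{BGH1,BGH2}, and Question \ref{q:main} asks for their generalized Hamming weights. So far the answer was known only near the two ends of the range of $r$. The case $r=1$ is in \cite{BGH1} and \cite[Thm.~5]{BGH2}. Datta and Ghorpade took up the general problem. They solved it for $r\le\max\{h,\ell'-h\}+1$ when $h<\ell'$, and for $r\ge k_h-\ell'-1$ \cite[Thms.~2.5 and 3.3]{DG}. For $h=\ell=\ell'$ even the case $r=2$ was left open, with a conjectured value \cite[Rem.~2.6]{DG}. Later work found the weights of individual codewords for $\ell=2$ \cite{PS} and for $\ell=\ell'=3$ \cite{SY}.

We answer Question \ref{q:main} in all cases. For $h=\ell$ the maximum equals
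\begin{equation}\label{eq:intro}
q^\delta-\min_J\ \sum_{\lambda\in J}q^{|\lambda|}\prod_{i=1}^{t(\lambda)}\Bigl(1-\frac1{q^i}\Bigr).
\end{equation}
Here $J$ runs over the upward closed sets of $r$ partitions in the $\ell\times\ell'$ rectangle, and $t(\lambda)$ is the side of the Durfee square of $\lambda$. For general $h$ there is a similar formula in terms of rook placements. We evaluate \eqref{eq:intro} in closed form for all $r$ when $\ell=2$, and for several families of values of $r$ when $\ell$ is arbitrary. In the other cases the answer is left as a minimum over a finite set which does not depend on $q$.

Replacing polynomials by their leading terms and then solving an extremal problem in a poset is the method that gives the higher weights of Reed--Muller codes \cite{HP} and of affine Cartesian codes \cite{BD}. With leading monomials this method is not sharp for minors, already for one $2\times2$ determinant. We therefore work with \emph{leading minors}, and combine them with the shifting operation of Erd\H{o}s, Ko and Rado \cite{EKR}.

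Formula \eqref{eq:intro} is an affine counterpart of the conjecture of Hansen, Johnsen and Ranestad \cite{HJR} that Schubert unions compute the higher weights of Grassmann codes; see \cite{GJPP} for the case $\ell=2$. The affine problem has a particular difficulty. The space of matrices is an open cell of a Grassmannian, and one of the shifts we need comes from a transvection that does not preserve this cell. We have to show that at least as many zeros enter the cell as leave it, which is done in Lemma \ref{corner}.

Section 2 contains the reduction to leading minors and Section 3 the shifting argument. In Section 4 we count the zeros of shifted sets and answer Question \ref{q:main}. Closed formulas are derived in Section 5, and in Section 6 we state the consequences for affine Grassmann codes and their duals.

\section{Leading minors and the number of common zeros}

By a \emph{line} we mean a row or a column of $X$. We list the lines as $L_1,\dots,L_m$ in the order
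$$\text{row }\ell,\ \dots,\ \text{row }1,\ \text{column }\ell',\ \dots,\ \text{column }1.$$
A minor $M$ is determined by the vector $\epsilon(M)\in\{0,1\}^m$ that records which of these lines it uses. We write $M\prec N$ if $\epsilon(M)$ is lexicographically smaller than $\epsilon(N)$.

\begin{definition}
The \emph{leading minor} $\LM(f)$ of a nonzero $f\in\cF$ is the largest minor occurring in $f$. For a subspace $W\subseteq\cF$ we put $\LM(W):=\{\LM(f):0\ne f\in W\}$.
\end{definition}

By Gaussian elimination, $|\LM(W)|=\dim W$.

Given a line $L$, write each $f\in\cF$ as $f=f_0+f_1$, where $f_1$ collects the terms whose minors use $L$. Then $f_1$ is homogeneous linear in the entries of $L$, while $f_0$ does not involve them. For a subspace $W\subseteq\cF$ define
$$W^L:=\{f\in W:f_1=0\}\oplus\{f_1:f\in W\}\subseteq\cF.$$

\begin{lemma}\label{oneline}
We have $\dim W^L=\dim W$ and $|Z(W)|\le|Z(W^L)|$.
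\end{lemma}

\begin{proof}
The two summands are the kernel and the image of the map $f\mapsto f_1$ on $W$, which gives the first claim. For the second, fix the entries outside $L$. Let $U$ be the vector space of those values of $L$ for which $f_1=0$ for all $f\in W$. Suppose that some value of $L$ gives a matrix in $Z(W)$. Then the set of all such values is a coset of $U$. Moreover, the first summand of $W^L$ vanishes at the fixed entries, so every value in $U$ gives a matrix in $Z(W^L)$. Now sum over the entries outside $L$.
\end{proof}

A related compression of cosets, for families of subspaces, appears in \cite{Sh}.

\begin{proposition}\label{footprint}
For every subspace $W\subseteq\cF$ we have $|Z(W)|\le|Z(\LM(W))|$.
\end{proposition}

\begin{proof}
Let $W'$ be obtained from $W$ by applying Lemma \ref{oneline} to $L_1,\dots,L_m$ in turn. For a nonzero $f$ and a line $L$, put $f^L:=f_1$ if $f_1\neq0$ and $f^L:=f$ otherwise. If $f\in W$, then $f^L\in W^L$. Applying this operation to $L_1,\dots,L_m$ in turn leaves a nonzero multiple of $\LM(f)$. Hence $\LM(W)\subseteq W'$, and $|Z(W)|\le|Z(W')|\le|Z(\LM(W))|$.
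\end{proof}

\section{Shifting sets of minors}

By Proposition \ref{footprint}, it is enough to consider systems in which every $f_i$ is a minor. We now show that these minors can be pushed towards the last rows and columns, and also enlarged, without decreasing the number of zeros.

\begin{notation}\label{moves}
A \emph{move} $\sigma$ is one of the following maps, each defined on a subset $\Dom(\sigma)$ of $\Delta$.
\begin{enumerate}
\item[(a)] For $1\le i<\ell$, the \emph{row move} $\rho_i$ is defined on the minors $[R|C]$ with $i\in R$ and $i+1\notin R$. It replaces $i$ by $i+1$ in $R$.
\item[(b)] For $1\le j<\ell'$, the \emph{column move} $\gamma_j$ is defined in the same way using $C$.
\item[(c)] The \emph{corner move} $\kappa$ is defined on the minors $[R|C]$ with $1\notin R$ and $1\notin C$. It sends $[R|C]$ to $[R\cup\{1\}\,|\,C\cup\{1\}]$.
\end{enumerate}
For $J\subseteq\Delta$, let $S_\sigma(J)$ be the set obtained from $J$ by replacing $M$ with $\sigma M$ whenever $M\in J\cap\Dom(\sigma)$ and $\sigma M\notin J$. Let $T_\sigma:\cF\to\cF$ be the linear map with $T_\sigma M=M+\sigma M$ for $M\in\Dom(\sigma)$ and $T_\sigma M=M$ for all other minors. The span of $J$ is denoted by $\langle J\rangle$.
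\end{notation}

Every move is injective, has image disjoint from its domain, and satisfies $M\prec\sigma M$. In particular $|S_\sigma(J)|=|J|$ and $T_\sigma$ is invertible. The next lemma is the familiar description of shifting by initial terms (see \cite{Wo}), in our notation.

\begin{lemma}\label{initial}
For $J\subseteq\Delta$ and any move $\sigma$ we have $\LM(T_\sigma\langle J\rangle)=S_\sigma(J)$.
\end{lemma}

\begin{proof}
Let $M\in J$. If $M\notin\Dom(\sigma)$, then $M=T_\sigma M$. If $M\in\Dom(\sigma)$ and $\sigma M\in J$, then $M=T_\sigma(M-\sigma M)$. In the remaining case $\sigma M=\LM(T_\sigma M)$. Thus $S_\sigma(J)\subseteq\LM(T_\sigma\langle J\rangle)$, and both sets have $|J|$ elements.
\end{proof}

The map $T_{\rho_i}$ is the substitution that adds row $i+1$ of $X$ to row $i$, and similarly for $T_{\gamma_j}$. These maps therefore preserve the number of common zeros. The map $T_\kappa$ does not, but for sets of minors it changes this number in the right direction.

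\begin{lemma}\label{corner}
For every $J\subseteq\Delta$ we have $|Z(J)|\le|Z(T_\kappa\langle J\rangle)|$.
\end{lemma}

\begin{proof}
Put $T:=T_\kappa$ and write matrices in block form
$$P=\begin{pmatrix}a&b\\c&D\end{pmatrix},$$
where $a\in\Fq$, $b$ is a row vector and $c$ is a column vector. Let $P^+$ be obtained from $P$ by replacing $a$ with $a+1$. Expansion along the first row gives
\begin{equation}\label{eq:plus}
(TM)(P)=(\kappa M)(P^+)\qquad\text{for }M\in\Dom(\kappa).
\end{equation}
We compare the two zero sets in two steps.

\textbf{Step 1:} \emph{There are as many matrices in $Z(T\langle J\rangle)$ with $a\ne-1$ as there are in $Z(J)$ with $a\ne1$.} For $a\neq-1$ put $u:=(1+a)^{-1}$ and
$$\Phi(P):=\begin{pmatrix}ua&ub\\uc&D-ucb\end{pmatrix}.$$
Since $a\mapsto a/(1+a)$ is a bijection from $\Fq\setminus\{-1\}$ to $\Fq\setminus\{1\}$, the map $\Phi$ is a bijection from the matrices with $a\ne-1$ to those with $a\ne1$. It suffices to prove that
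\begin{equation}\label{eq:phi}
M(\Phi(P))=u\cdot(TM)(P)\qquad\text{for all }M\in\Delta.
\end{equation}
As $1-ua=u$, we get $\Phi(P)$ from $P$ by multiplying the first row by $u$ and then subtracting multiples of it from the other rows. This proves \eqref{eq:phi} if $M$ uses row $1$. The same argument with columns applies if $M$ uses column $1$. If $M$ uses neither, the Schur complement formula gives $(\kappa M)(P^+)=(1+a)M(\Phi(P))$, and \eqref{eq:phi} follows from \eqref{eq:plus}.

\textbf{Step 2:} \emph{There are at least as many matrices in $Z(T\langle J\rangle)$ with $a=-1$ as there are in $Z(J)$ with $a=1$.} We parametrize both kinds of matrices by triples $(b,c,E)$, putting
$$P'=\begin{pmatrix}1&b\\c&E+cb\end{pmatrix},\qquad
P''=\begin{pmatrix}-1&b\\c&E-cb\end{pmatrix},\qquad
Q=\begin{pmatrix}0&b\\c&E\end{pmatrix}.$$
The relevant values are as follows.
$$
\begin{array}{l|c|c}
 & M(P') & (TM)(P'')\\ \hline
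M=\kappa N\text{ uses row 1 and column 1} & N(Q) & -N(Q)\\
M\text{ uses column 1 but not row 1} & M(Q) & M(Q)\\
M\text{ uses row 1 but not column 1} & M(Q) & M(Q)\\
M\text{ uses neither} & M(Q)-(\kappa M)(Q) & (\kappa M)(Q)
\end{array}
$$
The first line is the Schur complement formula, and the next two follow from column and row operations. In the last line, the right entry follows from \eqref{eq:plus} and row operations. The left entry is the identity
$$\det(E+cb)=\det\begin{pmatrix}1&b\\-c&E\end{pmatrix}=\det E-\det\begin{pmatrix}0&b\\c&E\end{pmatrix},$$
applied to the submatrices selected by $M$.

Now fix $c$ and $E$, and regard $P'\in Z(J)$ and $P''\in Z(T\langle J\rangle)$ as conditions on $b$. The first two lines of the table give conditions that do not involve $b$ and are the same for $P'$ and $P''$. For $P''$, the last two lines give a homogeneous linear system in $b$. For $P'$, they give a linear system whose homogeneous part is the same up to signs, because $M(Q)$ in the last line does not involve $b$. A linear system has at most as many solutions as its homogeneous part. Summing over $c$ and $E$ completes Step 2 and the proof.
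\end{proof}

\begin{definition}
A set $J\subseteq\Delta$ is \emph{shifted} if it is closed under all row and column moves. It is \emph{fully shifted} if it is closed under the corner move as well.
\end{definition}

\begin{theorem}\label{shift}
Let $W\subseteq\cF_h$ be a subspace of dimension $r$. There is a shifted set $J\subseteq\Delta_h$ with $|J|=r$ and $|Z(W)|\le|Z(J)|$. If $h=\ell$, then $J$ can be chosen fully shifted.
\end{theorem}

\begin{proof}
For every $J\subseteq\Delta$ and every move $\sigma$ we have
$$|Z(J)|\le|Z(T_\sigma\langle J\rangle)|\le|Z(S_\sigma(J))|.$$
The first inequality is Lemma \ref{corner} or the observation preceding it. The second follows from Proposition \ref{footprint} and Lemma \ref{initial}.

Start with $J=\LM(W)\subseteq\Delta_h$, for which $|Z(W)|\le|Z(J)|$. Apply the operations $S_\sigma$ as long as one of them changes $J$, using the corner move only if $h=\ell$. The set remains an $r$-element subset of $\Delta_h$. Each change replaces some minors by larger ones, so the process stops. The final set is closed under all the permitted moves.
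\end{proof}

\section{Answer to Question \ref{q:main}}

It remains to count the zeros of a shifted set. We do this first in general, and then in a simpler way for fully shifted sets.

A \emph{rook placement} is a set $\tau$ of cells of the $\ell\times\ell'$ board, no two of them in the same line. Let $R(\tau)$ and $C(\tau)$ be the sets of occupied rows and columns. Let $n(\tau)$ be the number of cells that lie above a rook in its column or to the left of a rook in its row. We say that $\tau$ \emph{meets} $J\subseteq\Delta$ if $[R(\tau')|C(\tau')]\in J$ for some $\tau'\subseteq\tau$, and we put
$$N_J(q):=\sum_{\tau\text{ meets }J}(q-1)^{|\tau|}q^{n(\tau)}.$$
The elimination procedure used in the next proof is that of Solomon \cite{So} and Haglund \cite[\S2]{Ha}.

\begin{proposition}\label{rook}
If $J$ is shifted, then $|Z(J)|=q^\delta-N_J(q)$.
\end{proposition}

\begin{proof}
The space $\langle J\rangle$ is invariant under scaling a line by a nonzero constant, and under adding a multiple of a row or column to the preceding one. These operations generate the additions of a multiple of a row or column to any earlier one. Hence all of these operations preserve $Z(J)$.

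Given a matrix, process its rows from the bottom to the top. If the current row is nonzero, place a rook at its last nonzero entry. Use this entry to clear the entries to its left and above it, and then scale it to $1$. The outcome is the $0/1$ matrix $P_\tau$ of a rook placement $\tau$. Each step can be reversed from the value of the pivot and the values that were cleared. The pivot is any nonzero scalar. The cleared values are arbitrary, except that those in the columns of lower rooks are already zero. Thus each of the $n(\tau)$ cells carries exactly one free parameter, and exactly $(q-1)^{|\tau|}q^{n(\tau)}$ matrices lead to $P_\tau$.

Finally, the minors that do not vanish at $P_\tau$ are the $[R(\tau')|C(\tau')]$ with $\tau'\subseteq\tau$. So $P_\tau\notin Z(J)$ if and only if $\tau$ meets $J$.
\end{proof}

\begin{notation}
\
\begin{enumerate}
\item[(a)] $\Lambda$ is the set of partitions $\lambda=(\lambda_1,\dots,\lambda_\ell)$ with $\ell'\ge\lambda_1\ge\dots\ge\lambda_\ell\ge0$, ordered by inclusion of Young diagrams. The \emph{degree} of $\lambda$ is $|\lambda|:=\sum_i\lambda_i$, and $\lambda^*$ is the conjugate partition.
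\item[(b)] A \emph{filter} is an upward closed subset of $\Lambda$. An \emph{ideal} is a downward closed subset.
\item[(c)] $t(\lambda):=|\{i:\lambda_i\ge i\}|$ and $\pi_t:=\prod_{i=1}^t(1-q^{-i})$, with $\pi_0=1$.
\item[(d)] The \emph{weight} of $\lambda$ is $w(\lambda):=q^{|\lambda|}\pi_{t(\lambda)}$. For $J\subseteq\Lambda$ we put $w(J):=\sum_{\lambda\in J}w(\lambda)$.
\end{enumerate}
\end{notation}

We identify $\Delta$ with $\Lambda$ by means of Frobenius coordinates. The minor with rows $r_1>\dots>r_t$ and columns $c_1>\dots>c_t$ corresponds to the partition $\lambda$ with
$$t(\lambda)=t,\qquad\lambda_i=c_i+i-1,\qquad\lambda^*_i=r_i+i-1\qquad(1\le i\le t).$$
Then $|\lambda|=\sum_i(r_i+c_i-1)$. Further, $\lambda\subseteq\tilde\lambda$ if and only if $t\le\tilde t$ and $r_i\le\tilde r_i$, $c_i\le\tilde c_i$ for all $i\le t$. Adding a box below, to the right of, or on the diagonal amounts to a row, column, or corner move, respectively. So the fully shifted sets are precisely the filters.

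\begin{proposition}\label{count}
If $J$ is a filter, then $|Z(J)|=q^\delta-w(J)$. In particular $w(\Lambda)=q^\delta$.
\end{proposition}

\begin{proof}
For a matrix $P$, let $R(P)$ be the set of rows that are not in the span of the later rows, and define $C(P)$ likewise. These sets index bases of the row space and the column space. Hence the minor $\lambda(P):=[R(P)|C(P)]$ does not vanish at $P$.

Let $\lambda$ be any minor that does not vanish at $P$, with rows $r_1>\dots>r_t$. The rows of $P$ with index at least $r_i$ have rank at least $i$. So at least $i$ elements of $R(P)$ are greater than or equal to $r_i$. The same holds for columns, and therefore $\lambda\subseteq\lambda(P)$. As $J$ is a filter, we conclude that $P\notin Z(J)$ if and only if $\lambda(P)\in J$.

Now fix $\lambda=[R|C]$ with $|R|=t$. The matrices with $\lambda(P)=\lambda$ are parametrized bijectively as $P=AGB$ in the following way. The matrix $G$ is in $\GL_t(\Fq)$. The rows of the $\ell\times t$ matrix $A$ indexed by $R$ form the identity matrix, and each other row of $A$ is a combination of the later rows indexed by $R$. The matrix $B$ is defined likewise from $C$. There are $\sum_ir_i-\binom{t+1}2$ free entries in $A$ and $\sum_ic_i-\binom{t+1}2$ in $B$. Since $|\GL_t(\Fq)|=q^{t^2}\pi_t$, the number of such $P$ is $q^{|\lambda|}\pi_t=w(\lambda)$.
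\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le r\le k_h$. The maximum of $|Z(f_1,\dots,f_r)|$ over all linearly independent $f_1,\dots,f_r\in\cF_h$ is
$$q^\delta-\min\{N_J(q):J\subseteq\Delta_h\text{ shifted},\ |J|=r\}.$$
For $h=\ell$ it equals $q^\delta-w_r$, where
$$w_r:=\min\{w(J):J\subseteq\Lambda\text{ a filter},\ |J|=r\}.$$
\end{theorem}

\begin{proof}
Theorem \ref{shift} and Propositions \ref{rook} and \ref{count} give the upper bounds. They are attained by taking for $f_1,\dots,f_r$ the minors in a minimizing set $J$.
\end{proof}

\section{Filters of least weight}

In this section we evaluate $w_r$ in three situations. We put $w_0:=0$. By taking complements, $q^\delta-w_{k-s}$ is the largest weight of an ideal with $s$ elements. Exponents inside a partition denote repeated parts, and we write
$$\lambda^{(i)}:=((\ell')^{\ell-1},\ell'-i)\quad(0\le i\le\ell'),\qquad
\nu^{(i)}:=((\ell')^{\ell-i},(\ell'-1)^i)\quad(0\le i\le\ell).$$
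Both partitions have degree $\delta-i$.

\begin{proposition}\label{first}
Let $1\le r\le\ell'+1$. If $\ell<\ell'$ and $r\le\ell+1$, then $w_r=\pi_\ell\sum_{i=0}^{r-1}q^{\delta-i}$. Otherwise
\begin{equation}\label{eq:first}
w_r=\pi_\ell\sum_{i=0}^{\min\{r-1,\,\ell'-\ell\}}q^{\delta-i}+\pi_{\ell-1}\sum_{i=\ell'-\ell+1}^{r-1}q^{\delta-i}.
\end{equation}
\end{proposition}

\begin{proof}
The stated values are the weights of the filters $\{\nu^{(i)}:i<r\}$ and $\{\lambda^{(i)}:i<r\}$, respectively. Let $J=\{\mu_0,\dots,\mu_{r-1}\}$ be any filter, listed by nonincreasing degree. The degrees that occur form an interval ending at $\delta$. Hence $w(\mu_i)\ge q^{\delta-i}\pi_\ell$, which settles the first case.

Now let $\ell=\ell'$ or $r>\ell+1$. Suppose that $\ell\ge2$ and that $J$ contains both $\lambda^{(2)}$ and $\nu^{(2)}$. We may take $\mu_i=\lambda^{(i)}$ for $i\le2$. For $i\ge3$ we have $|\mu_i|\ge\delta-i+1$, so that
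$$w(\mu_i)\ge q^{\delta-i+1}\pi_\ell\ge q^{\delta-i}\pi_{\ell-1}\ge w(\lambda^{(i)}).$$
In every other case $J$ is $\{\lambda^{(i)}:i<r\}$ or $\{\nu^{(i)}:i<r\}$. The second possibility forces $r\le\ell+1$ and hence $\ell=\ell'$. Then the two filters are conjugate and have the same weight.
\end{proof}

The next result gives exact values deep inside the range of $r$.

\begin{proposition}\label{deep}
For each $\ell$ there is an integer $n_0$, independent of $q$, with the following property. If $\ell'\ge n_0$, $1\le a<\ell$ and $s=\binom{\ell'+a}{a}$, then
$$w_s=q^\delta\pi_\ell/\pi_a\qquad\text{and}\qquad w_{k-s}=q^\delta-q^{a\ell'}.$$
\end{proposition}

\begin{proof}
Write $n=\ell'$. Implied constants depend only on $\ell$. We use that $\pi_t>1/4$ for all $t$ and $q$.

The filter $J_0=\{\lambda:\lambda_{\ell-a}=n\}$ has $s$ elements. It consists of the minors that use all of the last $\ell-a$ columns. So $w(J_0)$ counts the matrices in which these columns are independent, and $w(J_0)=q^\delta\pi_\ell/\pi_a$. Let $J\neq J_0$ be a filter with $s$ elements. It has an element with $\lambda_{\ell-a}<n$, so it contains $\nu^{(a+1)}$. Thus $w(J\setminus J_0)>q^{\delta-\ell}/4$.

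Choose $K\ge\ell$ with $\sum_{i>K}(i+1)^\ell2^{\ell-i}<1/4$. At most $K^\ell(n+1)^{a-1}$ partitions satisfy $\lambda_{\ell-a+1}>n-K$, and this is less than $s$ for large $n$. Then $J$ has an element with $\lambda_{\ell-a+1}\le n-K$, and so it contains every element of $J_0$ of degree at least $\delta-K$. At most $(i+1)^\ell$ partitions have degree $\delta-i$. Therefore $w(J_0\setminus J)<q^{\delta-\ell}/4$, and $w(J)>w(J_0)$.

For the second formula, the ideal $I_0=\{\lambda:\lambda_{a+1}=0\}$ has $s$ elements. Its weight is $q^{an}$, by Proposition \ref{count} for $a\times n$ matrices. Suppose that $I\ne I_0$ is an ideal with $s$ elements and $w(I)\ge w(I_0)$. As $I$ misses the largest element of $I_0$, we have $w(I\setminus I_0)>q^{an}/4$. So some $\lambda\in I$ satisfies $\lambda_{a+1}\ge1$ and $|\lambda|\ge an-\log_2(4s)$.

For large $n$ this gives $\lambda_a\ge n/(2\ell)$. Sorting the nonnegative integer vectors bounded by $\lambda$ shows that $s\ge\prod_i(\lambda_i+1)/\ell!$. Since $s=O(n^a)$, we get $\lambda_{a+1}=O(1)$ and hence $\lambda_a\ge n-O(\log n)$. Now $I$ contains all $\mu$ with $\mu_1\le\lambda_a$, $\mu_{a+1}\le1$ and at most $a+1$ nonzero parts. Their number is
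$$\binom{\lambda_a+a}{a}+\binom{\lambda_a-1+a}{a}=(2-o(1))s,$$
which is a contradiction for large $n$.
\end{proof}

We turn to the case $\ell=2$. As in the theorem of Ahlswede and Katona \cite{AK}, and as for Grassmann codes of lines \cite{HJR,GJPP}, two lexicographic orders compete. The factors $\pi_t$ bring in a third kind of ideal.

\begin{notation}
Let $\Lambda_n:=\{(a,b):n\ge a\ge b\ge0\}$.
\begin{enumerate}
\item[(a)] \emph{Layer} $b$ is the set of elements with second coordinate $b$.
\item[(b)] $L_n(s)$ consists of the first $s$ elements of $\Lambda_n$, ordered first by $b$ and then by $a$.
\item[(c)] For $0\le j\le c+1$, the ideal $\Lambda_c\cup\{(c+i,0):1\le i\le j\}$ is of \emph{type I}, and the ideal $\Lambda_c\cup\{(c+1,i-1):1\le i\le j\}$ is of \emph{type II}.
\end{enumerate}
\end{notation}

The ideals of type II are the nonempty initial segments of $\Lambda_n$ when it is ordered first by $a$ and then by $b$. For the sake of induction we consider all weights of the form
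$$v(a,b)=\theta_bq^{a+b},\qquad\theta_0\ge\theta_1\ge\theta_2=\theta_3=\dots\ge(1-q^{-2})\theta_0>0.$$
Since $q(1-q^{-2})>1$, they satisfy the following rule.
\begin{itemize}
\item[$(*)$] An element of higher degree is strictly heavier. Of two elements of equal degree, the one in the lower layer is at least as heavy.
\end{itemize}

\begin{lemma}\label{three}
Let $n\ge1$ and $1\le s\le|\Lambda_n|$. Among the ideals of $\Lambda_n$ with $s$ elements, the largest $v$-weight is attained by $L_n(s)$ or by an ideal of type I or II.
\end{lemma}

\begin{proof}
We use induction on $n$. The poset $\Lambda_1$ is a chain, so let $n\ge2$ and let $I$ be an ideal with $s$ elements and largest weight.

\textbf{Case 1:} $(n,0)\notin I$. Put $N=n-1$, so that $I\subseteq\Lambda_N$. By induction we may assume that $I=L_N(s)$. We may also assume that $I\ne\Lambda_N$, since $\Lambda_N$ is of type II. Then $I$ consists of $p$ complete layers of $\Lambda_N$ and $x$ elements of layer $p$, where $0\le x\le N-p$. If $p=0$, then $I=L_n(s)$. So let $p\ge1$.

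\textit{Subcase 1a:} $2p\le N+1$. If $x\ge p$, replace the last $p$ elements of $I$ by $(n,0),\dots,(n,p-1)$. The old elements have consecutive degrees not exceeding $N+p-1$, and the new ones have degrees $N+1,\dots,N+p$.

If $x<p$, remove the $x$ elements of layer $p$ and the last $p-1-x$ elements of layer $p-1$. Their degrees are $2p,\dots,2p+x-1$ and $N+x+1,\dots,N+p-1$. Add $(n,0),\dots,(n,p-2)$, which lie in lower layers and have degrees $N+1,\dots,N+p-1$. In both situations we obtain $L_n(s)$, and by $(*)$ the weight does not decrease.

\textit{Subcase 1b:} $2p\ge N+2$ and $s\le|\Lambda_{N-1}|$. The ideal $L_{N-1}(s)$ arises from $I$ by removing $(N,0),\dots,(N,p-1)$ and adding $p$ new elements. Of these, $y:=N-p-x\le p-2$ complete layer $p$ of $\Lambda_{N-1}$. They have the same weights as $(N,p-y),\dots,(N,p-1)$.

The other removed elements have degrees $N,\dots,N+p-y-1$. The other new elements fill some layers $b>p$ of $\Lambda_{N-1}$, the last one possibly only in part. A partly filled layer starts in degree $2b>N$, and we match it with the removed elements of lowest degree. A complete layer ends in degree $N-1+b\ge N+p$, and we match it with a block of removed elements of consecutive degrees. In each of these $p-y\ge2$ pairs the degree increases. This contradicts the choice of $I$.

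\textit{Subcase 1c:} $2p\ge N+2$ and $s>|\Lambda_{N-1}|$. Put $z:=|\Lambda_N|-s\le N$. The ideal of type II with $s$ elements is $\Lambda_N\setminus\{(N,N-i):0\le i<z\}$. List the filter $\Lambda_N\setminus I$ as $\mu_0,\dots,\mu_{z-1}$ by nonincreasing degree. Then $|\mu_i|\ge\max\{2N-i,2p\}$. If $|\mu_i|=2N-i$, it follows that $N-i\ge2$, so that $v(N,N-i)=\theta_2q^{2N-i}$. Together with $(*)$ this gives $v(\mu_i)\ge v(N,N-i)$ for all $i$. Hence the ideal of type II is at least as heavy as $I$.

\textbf{Case 2:} $(n,0)\in I$. Delete layer $0$ and subtract $(1,1)$ from the other elements. This identifies the ideals containing $(n,0)$ with the ideals of $\Lambda_{n-1}$, and the induced weights are again of the permitted form. By induction we may assume that $I=L_n(s)$, in which case we are done, or that
$$I=\Lambda_c\cup\{(c+1,0),\dots,(c+u,0)\}\cup E.$$
Here $c\ge1$, $u=n-c$, and $E$ is $\{(c+i,1):1\le i\le j\}$ or $\{(c+1,i):1\le i\le j\}$ with $0\le j\le c$.

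\textit{Subcase 2a:} $u\ge c+1$. Then $c+j<n$. By $(*)$ we may assume that $E$ lies in layer $1$, and we have $(n,1)\notin I$. Let $H$ be the part of $\Lambda_c$ in the layers $b\ge2$. If $H$ is empty, then $I=L_n(s)$, so let $c\ge2$.

If $s\le2n+1$, we obtain $L_n(s)$ by moving the $i$-th lowest element of $H$, which has degree at most $i+3$, to $(c+j+i,1)$ for each $i$. By $(*)$ no weight is lost. If $s>2n+1$, then $L_n(s)$ contains $I\setminus H$ and $(n,1)$. It is heavier than $I$, because
$$v(H)\le\frac{\theta_2q^{2c}}{(1-q^{-1})(1-q^{-2})}<\theta_2q^{2c+2}\le v(n,1).$$

\textit{Subcase 2b:} $u\le c$ and $u+j\ge c+2$. The ideal of type II with $s$ elements contains $\Lambda_{c+1}$, so it is enough to show that $v(\Lambda_{c+1})\ge v(I)$. Deleting the elements of layer $0$ outside $\Lambda_{c+1}$ costs at most $2\theta_0q^{2c}$. If $E$ lies in layer $1$, moving $(c+i,1)$ to $(c+1,i)$ for $2\le i\le j$ costs at most $2(\theta_1-\theta_2)q^{2c+1}\le\theta_0q^{2c}$. We are left with a subset of $\Lambda_{c+1}$ that misses $(c+1,c+1)$. This element has weight $\theta_2q^{2c+2}\ge3\theta_0q^{2c}$, which covers both losses.

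\textit{Subcase 2c:} $u\le c$ and $u+j\le c+1$. If $j=0$, then $I$ is of type I. If $j\ge1$ and $u=1$, then it is of type II. Otherwise $j\ge1$ and $u\ge2$. Apart from $(c+1,0)$ and $(c+1,1)$, the elements of $I\setminus\Lambda_c$ then have degrees $c+2,\dots,c+u$ and $c+3,\dots,c+j+1$. Replace them, in this order, by $(c+1,2),\dots,(c+1,u+j-1)$. Every degree increases, and the result is of type II.
\end{proof}

\begin{proposition}\label{two}
Let $\ell=2$, $n=\ell'$ and $1\le s\le k$. Write $s$ uniquely as
$$s=bn-\binom b2+a+1\quad(0\le b\le a\le n)\qquad\text{and}\qquad s=\binom{c+2}2+j\quad(0\le j\le c+1).$$
Then $w_{k-s}=q^{2n}-\max\{A(s),B(s)\}$, where
\begin{align*}
A(s)&:=\begin{cases}
q^a&\text{if }b=0,\\
q^n+q^{a+1}-q&\text{if }b=1,\\
q^{n+b-1}+q^{n+b-2}+q^{a+b}-q^{a+b-2}-q^{2b-1}&\text{if }b\ge2,
\end{cases}\\
B(s)&:=\begin{cases}
q^{2c}+q^{c+j}-q^c&\text{if }c+j\le n,\\
q^{2c}+q^{c+j}-q^{c+j-2}&\text{if }c+j>n.
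\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
Apply Lemma \ref{three} with $\theta_0=\theta_1=\pi_1$ and $\theta_2=\pi_2$. Then $v$ and $w$ differ only at $(0,0)$, which lies in every nonempty ideal. The elements $(i,i),\dots,(x,i)$ of layer $i$ have total $w$-weight $q^x$ if $i=0$, $q^{x+1}-q$ if $i=1$, and $(1-q^{-2})(q^{x+i}-q^{2i-1})$ if $i\ge2$. The last element of $L_n(s)$ is $(a,b)$, and summing over the layers gives $w(L_n(s))=A(s)$.

An ideal of type I with $s$ elements exists exactly when $c+j\le n$. By $(*)$ it is then at least as heavy as the one of type II. Since $w(\Lambda_c)=q^{2c}$, its weight is $q^{2c}+q^{c+j}-q^c$. If $c+j>n$, then $j\ge2$, and the ideal of type II has weight $q^{2c}+(q^{c+2}-q^c)+(1-q^{-2})(q^{c+j}-q^{c+2})=B(s)$.
\end{proof}

\section{Affine Grassmann codes and their higher weights}

We now translate the preceding results into the language of coding theory. Fix an enumeration $P_1,\dots,P_{q^\delta}$ of $\Fq^{\ell\times\ell'}$.

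\begin{definition}[\cite{BGH1,BGH2}]
The \emph{affine Grassmann code of level $h$} is
$$\CA(\ell,m;h):=\{(f(P_1),\dots,f(P_{q^\delta})):f\in\cF_h\}.$$
We write $\CA(\ell,m)$ for $\CA(\ell,m;\ell)$.
\end{definition}

Elements of $\cF$ have degree at most one in each variable, so evaluation is injective and $\CA(\ell,m;h)$ has dimension $k_h$. Following Wei \cite{W}, the $r$-th \emph{generalized Hamming weight} $d_r$ of a linear code is the least number of coordinates at which an $r$-dimensional subcode is not identically zero.

\begin{theorem}\label{ghw}
For $1\le r\le k_h$ we have
$$d_r(\CA(\ell,m;h))=\min\{N_J(q):J\subseteq\Delta_h\text{ shifted},\ |J|=r\}.$$
For $1\le r\le k$ we have
$$d_r(\CA(\ell,m))=w_r=\min_J\ \sum_{\lambda\in J}q^{|\lambda|}\prod_{i=1}^{t(\lambda)}(1-q^{-i}),$$
where $J$ runs over the filters of $\Lambda$ with $r$ elements.
\end{theorem}

\begin{proof}
The subcode given by an $r$-dimensional subspace $W\subseteq\cF_h$ vanishes identically at exactly $|Z(W)|$ coordinates. Now apply Theorem \ref{thm:main}.
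\end{proof}

Thus Propositions \ref{first} and \ref{deep} give higher weights of $\CA(\ell,m)$ in closed form. The former contains the minimum distance $q^\delta\pi_\ell$ found in \cite{BGH1}, as well as the case $h=\ell$ of \cite[Thm.~2.5]{DG}. It also covers square matrices, where the case $r=2$ of the next statement is the conjecture in \cite[Rem.~2.6]{DG}.

\begin{corollary}
For $1\le r\le\ell+1$ we have
$$d_r(\CA(\ell,2\ell))=|\GL_\ell(\Fq)|\Bigl(1+\frac{1}{q^\ell-1}\sum_{i=1}^{r-1}q^{\ell-i}\Bigr).$$
\end{corollary}

\begin{proof}
Take $\ell'=\ell$ in \eqref{eq:first}, and use $q^\delta\pi_\ell=|\GL_\ell(\Fq)|$ and $\pi_{\ell-1}=\pi_\ell\,q^\ell/(q^\ell-1)$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $m\ge4$ and $k=\binom m2$. Then $d_k(\CA(2,m))=q^{2m-4}$ and
$$d_r(\CA(2,m))=q^{2m-4}-\max\{A(k-r),B(k-r)\}\qquad(1\le r<k),$$
where $A$ and $B$ are as in Proposition \ref{two} with $n=m-2$.
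\end{corollary}

\begin{proof}
Combine Theorem \ref{ghw} with Propositions \ref{count} and \ref{two}.
\end{proof}

\begin{remark}
For example, the binary code $\CA(2,6)$ has weight hierarchy
$$96,\ 144,\ 168,\ 184,\ 192,\ 210,\ 226,\ 234,\ 238,\ 240,\ 248,\ 252,\ 254,\ 255,\ 256.$$
Both terms of the maximum are needed, since here $A(9)=46>40=B(9)$ and $A(10)=52<64=B(10)$.
\end{remark}

Lastly we consider the dual codes. By \cite[Thm.~3]{W}, for a linear code of length $N$, the generalized Hamming weights of the dual are exactly the integers in $\{1,\dots,N\}$ that are not of the form $N+1-d_r$. Theorem \ref{ghw} therefore yields the following.

\begin{corollary}
The generalized Hamming weights of $\CA(\ell,m;h)^\perp$ are the elements of
$$\{1,\dots,q^\delta\}\setminus\Bigl\{q^\delta+1-\min_{|J|=r}N_J(q):1\le r\le k_h\Bigr\},$$
listed in increasing order, where $J$ runs over the shifted subsets of $\Delta_h$. For $h=\ell$ the minimum equals $w_r$.
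\end{corollary}

\end{document}
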